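\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
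\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\fd}{{\mathfrak{d}}}

\title{On stability for spaces of commuting diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramras and Stafa proved that the rational homology of the identity component of the space of commuting $n$-tuples in a compact Lie group is representation stable in $n$. Ramras and Putman asked whether any form of stability survives when the Lie group is replaced by the diffeomorphism group of a manifold. We construct a closed manifold of each dimension at least $5$ for which representation stability and central stability fail in every positive homological degree, and stability of the coinvariants fails in every positive even degree. The same holds for homeomorphisms and for $C^r$ diffeomorphisms.
\end{abstract}

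\maketitle

\section{Introduction}

Let $G$ be a topological group. The set $\Hom(\Z^n,G)$ of commuting $n$-tuples is a subspace of $G^n$, and we write $X_n(G)=\Hom(\Z^n,G)_1$ for the path component of the trivial homomorphism. Each homomorphism $\Z^n\to\Z^m$ induces a map $X_m(G)\to X_n(G)$. Thus, for fixed $k$, the spaces $H_k(X_n(G);\Q)$ form a sequence of representations of the groups $\GL_n(\Z)$, and also an FI-module in the sense of Church, Ellenberg, and Farb \cite{CEF}.

Suppose that $G$ is a compact connected Lie group. Ramras and Stafa \cite[Theorem 1.2]{RS} showed that this sequence, restricted to the symmetric groups $S_n$, is uniformly representation stable in the sense of Church and Farb \cite{CF}, and that its $S_n$-coinvariants stabilize for $n\geqslant k$. Their theorem also covers real and complex reductive groups. The reason for stability is a theorem of Baird \cite{Baird}: if $\mathbf T$ is a maximal torus and $\mathbf W$ is the Weyl group, then
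\begin{equation}\label{baird}
H_*(X_n(G);\Q)\cong \big(H_*(G/\mathbf T;\Q)\otimes H_*(\mathbf T^n;\Q)\big)^{\mathbf W}.
\end{equation}
The degree $k$ homology of $\mathbf T^n$ is spanned by classes involving at most $k$ of the $n$ factors. Hence $H_k(X_n(G);\Q)$ is spanned by classes coming from tuples of length at most $k$.

In \cite{Problems}, Ramras and Putman asked whether the homology of $\Hom(\Z^n,\Diff(M))_1$ exhibits ``any form of stability''. No analogue of \eqref{baird} is available here. The maps $X_n(G)\to X_{n+1}(G)$ have retractions for every $G$, so they are always injective on homology. The issue is therefore whether, in a fixed homological degree, new classes eventually stop appearing. This is required both by representation stability and by central stability \cite{Putman, CEFN, GL}. We know of no earlier example of a manifold for which it fails.

Our purpose is to answer the question in the negative. Let $N$ be the blow-up of $\CP^2$ at the three coordinate points, and let $\varphi$ be its automorphism of order $3$ which permutes the coordinates cyclically. For $d\geqslant5$, let $M$ be the product of the mapping torus of $\varphi$ with a torus of dimension $d-5$. We construct, for every $k\geqslant 1$, a natural surjection
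\begin{equation}\label{intro surjection}
H_k(X_n(\Diff(M));\Q)\longrightarrow \Lambda^k\Bigg(\bigoplus_{\substack{i\geqslant1\\ i+d\equiv 2 \bmod 4}} \Lambda^i(\Q^n)^{\oplus (i+d-4)/2}\Bigg).
\end{equation}
Since $i$ is unbounded, there are infinitely many $n$ for which the left-hand side is not spanned by classes coming from shorter tuples, even if all homomorphisms $\Z^n\to\Z^m$ with $m<n$ are allowed.

The classes come from long Samelson products of loops in $\Diff(N)$. The corresponding Whitehead products give spheres in $X_n(\Diff(N))$, and such a sphere can be read as a loop of commuting fiberwise diffeomorphisms of $M$. We detect these loops by a trace which vanishes on Samelson products of $\varphi$-invariant classes, but not on all Samelson products.

Several ingredients have earlier sources. We use the map from $X_n(G)$ to the space of maps from the $n$-torus to $BG$, which was studied for Lie groups in \cite{AC, KTT}, and we use Fox's torus homotopy groups \cite{Fox}. Bundles over high-dimensional bases built from disjointly supported families of diffeomorphisms appear in the work of Watanabe \cite{Watanabe}. Samelson products of loops of symplectomorphisms of $N$ were computed by Anjos and Pinsonnault \cite{AP}. The study of self-equivalences through derivations is standard in rational homotopy theory (see Berglund and Madsen \cite{BM}), and our trace is a twisted variant of the trace of Morita \cite{Morita}.

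\subsection*{Outline of the paper}
In Section \ref{generalities}, we fix notation and attach to each loop in $X_n(G)$ a homotopy class of maps from the $n$-torus to $G$.

In Section \ref{torus section}, we prove a key lemma which produces additive invariants of such homotopy classes, and apply it to the homeomorphism group of $M$. The input is a linear map on the homotopy groups of the self-equivalences of $N$.

In Section \ref{trace section}, we construct these linear maps and evaluate them on iterated Samelson products of loops of diffeomorphisms.

In Section \ref{main section}, we prove our main result, the surjection \eqref{intro surjection}, and deduce the failure of each of the forms of stability mentioned above.

\section{Generalities}\label{generalities}

\subsection{Notations and definitions}
We write $I=[0,1]$, $T^n=\R^n/\Z^n$, and $[n]=\{1,\ldots,n\}$. The identity path component of a topological group $G$ is denoted by $G_0$. A construction depending on $n$ is called \emph{natural} if it is compatible with all homomorphisms $\Z^n\to\Z^m$, which act on $X_\bullet(G)$ by precomposition and induce maps $T^n\to T^m$.

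Let $\cH$ be a path-connected topological group, or a path-connected well-pointed topological monoid of the homotopy type of a CW complex. For a finite CW complex $Y$, the set $[Y,\cH]$ of homotopy classes is a group under pointwise multiplication. For connected $Y$, free and based homotopy classes agree. The \emph{Samelson product} of $\gamma\in\pi_p(\cH)$ and $\gamma'\in\pi_q(\cH)$ is the class $\langle\gamma,\gamma'\rangle\in\pi_{p+q}(\cH)$ whose pullback to $S^p\times S^q$ is the commutator of the pullbacks of $\gamma$ and $\gamma'$. We set
\begin{equation*}
\langle\gamma_1,\ldots,\gamma_j\rangle:=\langle\langle\gamma_1,\ldots,\gamma_{j-1}\rangle,\gamma_j\rangle,
\end{equation*}
and bracket iterated commutators in the same order.

Fix $d\geqslant5$ and put $c=d-4$. Let $N$ and $\varphi$ be as in the introduction, with base point the fixed point $[1:1:1]$. Then
\begin{equation*}
M=(N\times\R^c)/\Z^c,\qquad \mbox{where } m\cdot(p,t)=(\varphi^{m_1}(p),\,t+m).
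\end{equation*}
This is a closed oriented smooth $d$-manifold with universal cover $N\times\R^c$.

Let $K=\Diff^\infty(N)_0$, and let $\aut(N)$ be the monoid of self-maps of $N$ homotopic to the identity. Conjugation by $\varphi$ is an automorphism of both, which we denote by $\sigma$. We use the same symbol for an element of $\pi_*(K)$ and its image in $\pi_*(\aut(N))$.

Let $\Omega^cK$ be the group of maps $g:I^c\to K$ equal to $1$ on $\partial I^c$. The formula $(p,t)\mapsto(g(t)p,t)$ on the fundamental domain $N\times I^c$ defines a continuous homomorphism $\Omega^cK\to\Homeo(M)$. If $n\geqslant1$ and $\kappa:(I^c\times I^n,\partial)\to(K,1)$ represents an element of $\pi_{c+n}(K)$, we obtain a based map
\begin{equation}\label{f kappa}
f_\kappa:T^n\longrightarrow\Omega^cK\longrightarrow\Homeo(M),\qquad v\longmapsto\kappa(-,v).
\end{equation}

\begin{definition}\label{admissible}
Let $R$ be a rational vector space. A homomorphism $\lambda:\pi_j(\aut(N))\to R$ is called \emph{admissible} if $\lambda\sigma=\lambda$, and $\lambda\langle\gamma,\gamma'\rangle=0$ whenever $\gamma$ and $\gamma'$ are $\sigma$-fixed classes whose degrees add up to $j$.
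\end{definition}

\subsection{Loops of commuting tuples}
Let $G$ be a topological group and $Y$ a finite CW complex. A map $\alpha:Y\to\Omega X_n(G)$ is a family of homomorphisms $\alpha_{y,s}:\Z^n\to G$, for $(y,s)\in Y\times I$, which are trivial when $s=0$ or $1$. A \emph{frame} for $\alpha$ is a continuous map $u:Y\times I\times\R^n\to G$ such that
\begin{equation*}
u_{y,0}(v)=1,\qquad u_{y,s}(v+m)=u_{y,s}(v)\,\alpha_{y,s}(m)\quad\mbox{ for } m\in\Z^n.
\end{equation*}
The second condition says that $u$ is a section of a locally trivial bundle over $Y\times I\times T^n$ with fiber $G$. Hence frames exist, by the homotopy lifting property. At $s=1$, a frame descends to a map $Y\times T^n\to G_0$. We denote its homotopy class by $\beta(\alpha)$.

\begin{lemma}\label{beta lemma}
This defines a homomorphism
\begin{equation*}
\beta:[Y,\Omega X_n(G)]\longrightarrow[Y\times T^n,G_0]
\end{equation*}
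which is natural, and compatible with continuous homomorphisms of $G$. If $\alpha_{y,s}(m)=\gamma_y(s)^{m_i}$ for some $i\in[n]$ and $\gamma:Y\to\Omega G$, then $\beta(\alpha)$ is the class of $(y,v)\mapsto\gamma_y(v_i)$.
\end{lemma}

\begin{proof}
We suppress $y$. If $u$ and $u'$ are frames for $\alpha$, then $u'_su_s^{-1}$ is periodic in $v$, so $u'_su_s^{-1}u_1$ is a homotopy from $u_1$ to $u'_1$. Homotopy invariance follows on replacing $Y$ by $Y\times I$. If $u$ and $u'$ are frames for $\alpha$ and $\alpha'$, then $u_s$ followed by $u_1u'_s$ is a frame for the concatenation, so $\beta$ is a homomorphism. The two compatibilities hold because frames can be composed with linear maps and with homomorphisms of $G$. For the last assertion, use the frame
\begin{equation*}
u_s(v)=\gamma\big(s(v_i-\lfloor v_i\rfloor)\big)\,\gamma(s)^{\lfloor v_i\rfloor}.\qedhere
\end{equation*}
\end{proof}

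\section{Torus homotopy groups}\label{torus section}

\subsection{Key lemma}
Let $\cH$ be a path-connected well-pointed topological monoid of the homotopy type of a CW complex. For a nonempty subset $S\subset[n]$, let $q_S:T^n\to T^S\to S^{|S|}$ be the projection followed by the collapse onto the top cell. For $\gamma\in\pi_{|S|}(\cH)$, set $\gamma_S=\gamma\circ q_S$. Order the subsets $S$ so that smaller ones come first. The following facts go back to Fox \cite{Fox}; see also \cite[Chapter X]{Whitehead}.

(F1) Each element of $[T^n,\cH]$ is uniquely an ordered product $\prod_S(\gamma^S)_S$ with $\gamma^S\in\pi_{|S|}(\cH)$. We call the $\gamma^S$ its \emph{components}.

(F2) The map $\gamma\mapsto\gamma_S$ is a homomorphism. The commutator of $\gamma_S$ and $\gamma'_{S'}$ is $(\pm\langle\gamma,\gamma'\rangle)_{S\cup S'}$ if $S\cap S'=\emptyset$, and is trivial otherwise.

Here (F1) comes from the skeletal filtration of $T^n$, which splits after one suspension. For (F2), the commutator factors through $T^n\to S^{|S|}\wedge S^{|S'|}$. This map is null-homotopic when $S$ meets $S'$, because the diagonal $S^1\to S^1\wedge S^1$ is.

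Denote by $\xi_p$ the standard generator of $H^p(S^p;\Z)$.

\begin{lemma}\label{key lemma}
Let $\sigma$ be an automorphism of $\cH$. Let $\lambda:\pi_j(\cH)\to R$ be a homomorphism to a rational vector space which vanishes on Samelson products of $\sigma$-fixed classes. Then there are natural homomorphisms
\begin{equation*}
\chi:[T^n,\cH]^\sigma\longrightarrow H^j(T^n;R)
\end{equation*}
such that, for every $\sigma$-fixed $\gamma\in\pi_p(\cH)$ and every based map $g:T^n\to S^p$,
\begin{equation}\label{chi formula}
\chi(\gamma\circ g)=
\begin{cases}
g^*\xi_j\otimes\lambda(\gamma)&\mbox{if } p=j,\\
0&\mbox{if } p\neq j.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By (F1), an element is fixed by $\sigma$ if and only if all its components are. Define
\begin{equation*}
\chi\Big(\prod_S(\gamma^S)_S\Big)=\sum_{|S|=j}q_S^*\xi_j\otimes\lambda(\gamma^S).
\end{equation*}
The same sum makes sense for any word in letters $\gamma_S$ with $\gamma$ fixed by $\sigma$. Such a word can be put in the form (F1) by using (F2): move the letters indexed by the first subset to the left and combine them, then treat the second subset, and so on. This terminates, because moving a letter indexed by $S$ only creates letters indexed by strictly larger sets. Each new letter is a Samelson product of $\sigma$-fixed classes, so the sum never changes. Therefore $\chi$ is a homomorphism.

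To prove \eqref{chi formula}, extend $\gamma$ to a monoid homomorphism from the James construction $JS^p\simeq\Omega S^{p+1}$ to $\cH$. Let $\iota:S^p\to JS^p$ be the inclusion. The components of $\gamma\circ g$ are the images of the components $\eta^S$ of $\iota\circ g$. One has $\eta^S=0$ if $|S|<p$. If $|S|=p$, restriction to $T^S$ shows that $\eta^S=\deg(g|_{T^S})\,\iota$. If $|S|>p$, then by Serre's computation of $\pi_*(S^{p+1})\otimes\Q$, the class $\eta^S$ is rationally zero or a multiple of $\langle\iota,\iota\rangle$, so it does not contribute to $\chi$. This gives \eqref{chi formula}.

Finally, it is enough to check naturality on the generators $\gamma_S$, and there it follows from \eqref{chi formula}.
\end{proof}

\subsection{Homeomorphisms of $M$}
We apply the key lemma to $\aut(N)$ and integrate over the base of the fibration $M\to T^c$.

\begin{proposition}\label{mu proposition}
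Let $j>c$, and let $\lambda:\pi_j(\aut(N))\to R$ be admissible. There are natural homomorphisms
\begin{equation*}
\mu:[T^n,\Homeo(M)_0]\longrightarrow H^{j-c}(T^n;R)
\end{equation*}
with the following property. Let $n\geqslant1$ and $\kappa\in\pi_{c+n}(K)$. If $c+n\neq j$, then $\mu(f_\kappa)=0$. If $c+n=j$, then $\mu(f_\kappa)=\pm3^j\lambda(\kappa)$ in $H^n(T^n;R)=R$.
\end{proposition}

\begin{proof}
Let $f:T^n\to\Homeo(M)$ be a based map. Lift it to a family of homeomorphisms $\widetilde f_v$ of $N\times\R^c$, for $v\in\R^n$, with $\widetilde f_0$ the identity. By uniqueness of lifts, each $\widetilde f_v$ commutes with the deck group $\Z^c$, and there is a homomorphism $\rho:\Z^n\to\Z^c$ with $\widetilde f_{v+m}=\rho(m)\cdot\widetilde f_v$. Extend $\rho$ linearly to $\R^n$, and write
\begin{equation*}
\widetilde f_v(p,t)=\big(F(t,v)(p),\ \tau(p,t,v)\big).
\end{equation*}
Then $F(t,v)\in\aut(N)$. For $m\in\Z^n$ and $m'\in\Z^c$, one has
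\begin{equation*}
F(t,v+m)=\varphi^{\rho(m)_1}F(t,v),\qquad F(t+m',v)=\sigma^{m'_1}(F(t,v)).
\end{equation*}
Since $\varphi^3=1$, the formula $\widehat f(t,v)=F(3t,3v)$ defines a map $\widehat f:T^c\times T^n\to\aut(N)$. Its homotopy class depends only on that of $f$. This class is fixed by $\sigma$, because $\sigma\widehat f$ is a translate of $\widehat f$. We define
\begin{equation*}
\mu(f)=\int_{T^c}\chi(\widehat f),
\end{equation*}
where the integral denotes integration along the fiber of $T^c\times T^n\to T^n$. Naturality of $\mu$ follows from that of $\chi$.

Let $f'$ be a second map, with associated data $F'$, $\tau'$, $\rho'$. The $N$-coordinate of the lift of $ff'$ is
\begin{equation*}
F(\tau'(p,t,v),v)\big(F'(t,v)(p)\big).
\end{equation*}
The difference $\tau'(p,t,v)-t-\rho'(v)$ is invariant under $3\Z^c\times\Z^n$. So the straight-line homotopy from $\tau'(p,t,v)$ to $t+\rho'(v)$ gives
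\begin{equation*}
\widehat{ff'}\simeq(\widehat f\circ\theta)\cdot\widehat{f'},\qquad\mbox{where }\theta(t,v)=(t+\rho'(v),v).
\end{equation*}
By Lemma \ref{key lemma}, $\chi(\widehat{ff'})=\theta^*\chi(\widehat f)+\chi(\widehat{f'})$. The map $\theta$ is a translation on each fiber over $T^n$, so $\theta^*$ does not affect fiber integrals. Hence $\mu$ is a homomorphism.

For $f=f_\kappa$, divide $I^{c+n}$ into $3^{c+n}$ equal cubes. On each of them $\widehat f$ is a copy of $\kappa$, $\sigma\kappa$ or $\sigma^2\kappa$, and the three occur equally often. Thus $\widehat f$ is the composite of $q_{[c+n]}$ with the $\sigma$-fixed class $3^{c+n-1}(\kappa+\sigma\kappa+\sigma^2\kappa)$. The stated values follow from \eqref{chi formula} and $\lambda\sigma=\lambda$.
\end{proof}

\section{A twisted trace}\label{trace section}

This section is devoted to the proof of the following proposition.

\begin{proposition}\label{lambda proposition}
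For each positive integer $j\equiv2 \bmod 4$, there is an admissible homomorphism $\lambda_j:\pi_j(\aut(N))\to\Q^{j/2}$ such that the vectors
\begin{equation*}
\lambda_j\langle\gamma_1,\ldots,\gamma_j\rangle,\qquad\gamma_1,\ldots,\gamma_j\in\pi_1(K),
\end{equation*}
span $\Q^{j/2}$.
\end{proposition}

We work over $\CC$ until the last step. Commutators and derivations of graded algebras are understood in the graded sense.

\subsection{Derivations of loop homology}
Let $A=H_*(\Omega N;\CC)$ be the Pontryagin algebra. Then $A_1=H_2(N;\CC)$ carries the intersection form. As for any closed simply connected $4$-manifold with second Betti number at least $2$, the algebra $A$ is the quotient of the tensor algebra on $A_1$ by the ideal generated by the tensor $\omega$ inverse to the intersection form; see \cite{Berglund}. By \cite{MM}, the Hurewicz map identifies $\pi_*(\Omega N)\otimes\CC$ with the graded Lie algebra $L$ of primitive elements of $A$, which is generated by $A_1$.

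The map $\varphi$ fixes the class of a line and permutes the three exceptional classes cyclically. So $A_1$ is an orthogonal sum of two hyperbolic planes, with bases $a,b$ and $x,y$ such that
\begin{equation*}
\varphi a=a,\quad\varphi b=b,\quad\varphi x=\zeta x,\quad\varphi y=\zeta^{-1}y,\qquad\omega=ab+ba+xy+yx,
\end{equation*}
where $\zeta$ is a primitive cube root of unity.

Let $\fd$ be the graded Lie algebra of derivations of $A$ of positive degree which preserve $L$. It contains $\ad(L)$ as an ideal.

\begin{lemma}\label{delta lemma}
There are homomorphisms
\begin{equation*}
\overline\delta:\pi_j(\aut(N))\longrightarrow\fd_j/\ad(L_j),\qquad j\geqslant1,
\end{equation*}
which send Samelson products to commutators, up to signs depending only on the degrees, and which are equivariant for conjugation by based diffeomorphisms of $N$.
\end{lemma}

\begin{proof}
Let $\aut_*(N)\subset\aut(N)$ be the submonoid of based maps. It acts on $\Omega N$ compatibly with concatenation. The Hurewicz image of $\gamma\in\pi_j(\aut_*(N))$ is primitive, so it acts on $A$ by a derivation $\delta(\gamma)\in\fd_j$. The map $\delta$ is equivariant. By Samelson's theorem \cite[Chapter X]{Whitehead}, it sends Samelson products to commutators up to sign.

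Let $\partial:\pi_j(\Omega N)\to\pi_j(\aut_*(N))$ be the connecting map of the evaluation fibration $\aut(N)\to N$. The family $\partial p$ is freely homotopic to the identity by a homotopy which moves the base point along $p$. Its action on $\Omega N$ is therefore homotopic to conjugation by $p^{\pm1}$, and
\begin{equation}\label{boundary}
\delta(\partial p)=\pm\ad(p).
\end{equation}

We claim that $\ad$ is injective on $L$. The word $ba$ has no overlap with itself, so by the diamond lemma the words in $a,b,x,y$ which avoid $ba$ form a basis of $A$. Left and right multiplication by $x$ preserve this set of words. Hence, if $z\in A_j$ satisfies $xz=\pm zx$, the same equation holds in the free algebra, and $z$ is a multiple of $x^j$. If also $yz=\pm zy$, then $z$ is a multiple of $y^j$. For $j\geqslant1$ this forces $z=0$, proving the claim.

It follows from \eqref{boundary} that $\partial$ is rationally injective. Since $N$ is simply connected, the long exact sequence identifies $\pi_j(\aut(N))\otimes\CC$ with the cokernel of $\partial\otimes\CC$ for all $j\geqslant1$. Thus $\delta$ induces $\overline\delta$.
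\end{proof}

\subsection{The trace}
Let $V=\CC x\oplus\CC y$, let $J\subset A$ be the two-sided ideal generated by $V$, and set
\begin{equation*}
U=A/J=\CC\langle a,b\rangle/(ab+ba).
\end{equation*}
This Hopf algebra is the enveloping algebra of the graded Lie algebra with basis $a,b,a^2,b^2$, so these four elements span its primitives. The subalgebra $Z=\CC[a^2,b^2]$ is central, and
\begin{equation*}
U=Z\oplus Za\oplus Zb\oplus Zab.
\end{equation*}
Let $\varepsilon:U\to Z$ be the coefficient of $ab$. Since $[a,b]=0$, the map $\varepsilon$ vanishes on all commutators.

Let $A_+$ be the augmentation ideal. As $xy+yx\in JA_+$, the algebra $A/JA_+$ is defined by the relations $ab+ba=0$ and $VA_1=0$. Consequently, multiplication gives an isomorphism of left $U$-modules
\begin{equation*}
U\otimes V\cong J/JA_+.
\end{equation*}
For homogeneous $u\in U$, define an operator $R_u$ on $U$ by $R_u(w)=(-1)^{|u||w|}wu$. If $\Delta$ is a derivation of $U$, a direct computation gives
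\begin{equation}\label{R identities}
R_uR_{u'}=(-1)^{|u||u'|}R_{u'u},\qquad[\Delta,R_u]=R_{\Delta u}.
\end{equation}

Suppose that $D\in\fd_j$ preserves $J$. It induces a derivation $\overline D$ of $U$. By the Leibniz rule, it acts on $U\otimes V$ as
\begin{equation}\label{matrix form}
\overline D\otimes1+\sum_uR_u\otimes S_u
\end{equation}
for unique $S_u\in\End(V)$, where $u$ runs over the monomials $a^pb^q$ of degree $j$. Here tensor products of operators carry no additional signs. Define
\begin{equation*}
\Tr(D)=\sum_u\tr(\varphi S_u)\,\varepsilon(u)\in Z_{j-2}.
\end{equation*}
Note that $\Tr(\varphi D\varphi^{-1})=\Tr(D)$.

Since $\varphi$ acts trivially on $U$, the ideal $J$ contains the $\zeta^{\pm1}$-eigenspaces of $\varphi$ in $A$. So every derivation commuting with $\varphi$ sends $V$ into $J$, and hence preserves $J$. We may therefore extend $\Tr$ to a $\varphi$-invariant linear map on all of $\fd$ by
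\begin{equation*}
\Tr(D)=\Tr\Big(\frac13\sum_{i=0}^2\varphi^iD\varphi^{-i}\Big).
\end{equation*}

\begin{lemma}\label{trace lemma}
The map $\Tr$ vanishes on $\ad(L)$, and on $[D,D']$ whenever $D,D'\in\fd$ commute with $\varphi$.
\end{lemma}

\begin{proof}
For $p\in L$, the derivation $\ad(p)$ preserves $J$ and sends $1\otimes v$ to $\overline p\otimes v$, where $\overline p$ is the image of $p$ in $U$. Since $\overline p$ is primitive, $\varepsilon(\overline p)=0$.

Next, we show that $\varepsilon\circ\overline D=0$. The elements $\overline Da$ and $\overline Db$ are primitive. If $D$ has degree at least $2$, they vanish. If $D$ has degree $1$, they lie in $Z$. In that case $\overline D$ kills $Z$, maps $Za\oplus Zb$ into $Z$, and maps $Zab$ into $Za\oplus Zb$. The same applies to $D'$.

Write $D$ and $D'$ in the form \eqref{matrix form}, with coefficients $S_u$ and $S'_{u'}$. These commute with $\varphi$, so $\tr(\varphi S_uS'_{u'})=\tr(\varphi S'_{u'}S_u)$. By \eqref{R identities}, $\Tr[D,D']$ is then a linear combination of the elements
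\begin{equation*}
\varepsilon(\overline Du'),\qquad\varepsilon(\overline{D'}u),\qquad\varepsilon([u,u']),
\end{equation*}
all of which are zero.
\end{proof}

Let $\Sym^p(A_1)\subset A_1^{\otimes p}$ be the space of symmetric tensors. For $t\in A_1\otimes\Sym^2(A_1)$, let $D_t$ be the degree $1$ derivation of the tensor algebra which sends $h\in A_1$ to the contraction of $h$ with the first factor of $t$, using the intersection form. Then
\begin{equation}\label{D omega}
D_t(\omega)=t^{\mathrm{rev}}-t,
\end{equation}
where $\mathrm{rev}$ reverses the order of the three factors. So each $t\in\Sym^3(A_1)$ defines an element $D_t\in\fd_1$.

\begin{lemma}\label{bracket lemma}
If $j\equiv2\bmod4$, the values of $\Tr$ on $j$-fold iterated commutators of elements of $\fd_1$ span $Z_{j-2}$.
\end{lemma}

\begin{proof}
Let $w\in\{a,b\}$, and let $S\in\End(V)$ be self-adjoint for the intersection form. Then $S$ is contraction with a tensor $s\in\Sym^2(V)$. Let $t$ be the sum of the three tensors obtained by inserting $w$ into $s$. Then $D_t$ sends $a$ and $b$ to multiples of $s$, and
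\begin{equation*}
D_t(v)=w\cdot Sv+Sv\cdot w\qquad\mbox{for }v\in V.
\end{equation*}
Thus $D_t$ preserves $J$, one has $\overline{D_t}=0$, and $D_t$ acts on $U\otimes V$ as $R_w\otimes S$. It suffices to compute with these operators. By \eqref{R identities}, $R_a$ and $R_b$ anticommute, and $R_a^pR_b^q=\pm R_{a^pb^q}$.

In the basis $x,y$, set
\begin{equation*}
S_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
S_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
S_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation*}
The maps $1$, $S_+$, $S_-$ are self-adjoint, and
\begin{equation}\label{first bracket}
[R_a\otimes S_+,\,R_b\otimes S_-]=R_aR_b\otimes S_0.
\end{equation}
Let $r=R_a^pR_b^q$ with $p$ and $q$ odd. Then $rR_w=-R_wr$. So, for any $C\in\End(V)$,
\begin{equation}\label{double bracket}
\big[[r\otimes C,\,R_w\otimes1],\,R_w\otimes S\big]=[2rR_w\otimes C,\,R_w\otimes S]=2rR_w^2\otimes(CS-SC).
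\end{equation}
Take $S=S_++S_-$, for which $[[S_0,S],S]=4S_0$. Start from \eqref{first bracket} and apply \eqref{double bracket} a total of $(j-2)/2$ times, which is an even number, choosing $w$ freely each time. We obtain a nonzero multiple of $R_{a^pb^q}\otimes S_0$ for any odd positive $p,q$ with $p+q=j$. Its trace is a nonzero multiple of $a^{p-1}b^{q-1}$, since $\tr(\varphi S_0)=\zeta-\zeta^{-1}\neq0$. These monomials span $Z_{j-2}$.
\end{proof}

\subsection{Loops of diffeomorphisms}
It remains to realize the derivations of degree $1$ geometrically.

\begin{lemma}\label{nonzero lemma}
The map $\overline\delta$ is nonzero on $\pi_1(K)$.
\end{lemma}

\begin{proof}
Choose distinct points $p_1,p_2\in\CP^2$ and a linear embedding $\CP^1\to\CP^2$ which misses them. Let $\Gamma$ be the graph of this embedding. Let $E$ be the blow-up of $\CP^2\times\CP^1$ along the disjoint curves $\{p_1\}\times\CP^1$, $\{p_2\}\times\CP^1$ and $\Gamma$. Then $E\to\CP^1$ is a smooth bundle with fiber diffeomorphic to $N$, so it is given by a clutching class $\gamma\in\pi_1(K)$.

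Let $h\in H^2(E;\Q)$ be the pullback of the hyperplane class of $\CP^2$, and $e$ the class of the exceptional divisor over $\Gamma$. The curve $\Gamma$ has $h$-degree $1$, and its normal bundle has degree $3$. Hence
\begin{equation*}
h^3=h^2e=0,\qquad he^2=-1,\qquad e^3=-3.
\end{equation*}
The class $z=h+e$ has square zero on the fiber, and $z^3=-6\neq0$. These two properties persist if we pull back $E$ along a self-map of $S^2$ of nonzero degree. So we are free to replace $\gamma$ by a nonzero multiple.

Suppose that $\overline\delta(\gamma)=0$. Lift $\gamma$ to $\gamma_*\in\pi_1(\aut_*(N))$. Then $\delta(\gamma_*)=\ad(p)$ for some $p\in A_1$, and $p$ is rational because $\ad$ is injective and defined over $\Q$. After passing to a multiple and changing the lift by means of \eqref{boundary}, we may assume that $\delta(\gamma_*)=0$.

Let $P$ be a wedge of four $2$-spheres, and $i:P\to N$ a based map inducing an isomorphism on $H_2$. The loop $\gamma_*\circ i$ is an element of $\pi_1(\Map_*(P,N),i)\cong\pi_2(\Omega N)^4$. The Hurewicz images of its four coordinates are, up to sign, the values of $\delta(\gamma_*)$ on the four spheres. So this element is torsion. After passing to a further multiple, the loop $\gamma\circ i$ is null-homotopic in $\Map(P,N)$.

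A null-homotopy gives a map $P\times S^2\to E$ over $S^2$ which is homotopic to $i$ on a fiber. By the Leray--Hirsch theorem, the restriction map
\begin{equation}\label{injective}
H^4(E;\Q)\longrightarrow H^4(N;\Q)\oplus H^4(P\times S^2;\Q)
\end{equation}
is injective. Add to $z$ a class from the base $S^2$ so that its pullback to $P\times S^2$ comes from $P$. This does not change $z^3$, since $z^2$ vanishes on the fiber. Now $z^2$ lies in the kernel of \eqref{injective}, so $z^3=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{span lemma}
The image $\overline\delta(\pi_1(K))$ spans $\fd_1/\ad(L_1)$.
\end{lemma}

\begin{proof}
We first show that the map $\Sym^3(A_1)\to\fd_1$ is surjective. Since $L_2=\Sym^2(A_1)/\CC\omega$, any element of $\fd_1$ is induced by $D_t$ for some $t\in A_1\otimes\Sym^2(A_1)$. The tensor \eqref{D omega} lies in $A_1\otimes\omega+\omega\otimes A_1$ and changes sign under reversal, so it equals $\omega\otimes p-p\otimes\omega$ for some $p\in A_1$. Replacing $t$ by $t-p\otimes\omega$ does not change the derivation of $A$, and makes $t$ invariant under reversal. As $t$ is also symmetric in its last two factors, it then lies in $\Sym^3(A_1)$.

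As a representation of $\SO(A_1)=\SO_4(\CC)$, the space $\Sym^3(A_1)$ is the sum of $A_1$ and the irreducible $16$-dimensional representation on harmonic cubics. Since $\ad(L_1)\cong A_1$, the quotient $\fd_1/\ad(L_1)$ is irreducible or zero.

The manifold $N$ is diffeomorphic to $(S^2\times S^2)\,\#\,2\overline{\CP}{}^2$. By a theorem of Wall \cite{Wall}, every isometry of its lattice $H_2(N;\Z)$ is induced by a diffeomorphism, which we may take to be based. So the span of $\overline\delta(\pi_1(K))$ is invariant under $\SO(1,3;\Z)$. This group is Zariski dense in $\SO_4(\CC)$ by Borel's density theorem \cite{Borel}. The span is therefore a subrepresentation, and it is nonzero by Lemma \ref{nonzero lemma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lambda proposition}]
By Lemmas \ref{delta lemma} and \ref{trace lemma}, the map
\begin{equation*}
\lambda=\Tr\circ\,\overline\delta:\pi_j(\aut(N))\longrightarrow Z_{j-2}
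\end{equation*}
is well defined, and $\lambda\sigma=\lambda$. If $\gamma$ is fixed by $\sigma$, then averaging shows that $\overline\delta(\gamma)$ is represented by a derivation commuting with $\varphi$. Hence $\lambda$ is admissible by Lemma \ref{trace lemma}.

By Lemmas \ref{bracket lemma} and \ref{span lemma} and multilinearity, the values $\lambda\langle\gamma_1,\ldots,\gamma_j\rangle$ with $\gamma_i\in\pi_1(K)$ span the complex vector space $Z_{j-2}$, which has dimension $j/2$. Choose $j/2$ of these values which are linearly independent. Let $\lambda_j$ be the composite of $\lambda$ with a $\Q$-linear map $Z_{j-2}\to\Q^{j/2}$ sending them to a basis.
\end{proof}

\section{Failure of stability}\label{main section}

\subsection{The main theorem}
Let $G=\Diff^r(M)$ with the $C^r$ topology, where $0\leqslant r\leqslant\infty$ and $\Diff^0(M)=\Homeo(M)$. Set
\begin{equation*}
W_n=\bigoplus_{\substack{i\geqslant1\\ i+c\equiv2\bmod4}}H^i(T^n;\Q)\otimes\Q^{(i+c)/2}.
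\end{equation*}
Since $H^i(T^n;\Q)=\Lambda^i(\Q^n)$, this is the direct sum appearing in \eqref{intro surjection}.

\begin{theorem}\label{main theorem}
For every $k\geqslant1$, there are natural surjections
\begin{equation*}
H_k(X_n(G);\Q)\longrightarrow\Lambda^k(W_n),\qquad n\geqslant0.
\end{equation*}
\end{theorem}

The cycles used in the proof are supplied by the next lemma.

\begin{lemma}\label{loop lemma}
Let $n\geqslant1$, let $\gamma_1,\ldots,\gamma_{c+n}\in\pi_1(K)$, and let $\kappa=\langle\gamma_1,\ldots,\gamma_{c+n}\rangle$. Let $O$ be any open cube in the interior of $I^c$. There is a based loop $\alpha$ in $X_n(\Diff^\infty(M))$, consisting of actions supported in $N\times O$, such that $\beta(\alpha)=f_\kappa$ in $[T^n,\Homeo(M)_0]$.
\end{lemma}

\begin{proof}
Put $\kappa_1=\langle\gamma_1,\ldots,\gamma_{c+1}\rangle$, and $\kappa_i=\gamma_{c+i}$ for $2\leqslant i\leqslant n$. Represent these classes by smooth families of diffeomorphisms which are the identity near the base point of the parameter sphere. Let
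\begin{equation*}
B=S^{c+1}\vee S^1\vee\cdots\vee S^1
\end{equation*}
be the wedge of the $n$ parameter spheres. Define $g:B\to X_n(K)$ by sending a point $z$ of the $i$-th sphere to the tuple with $\kappa_i(z)$ in position $i$ and $1$ elsewhere. The entries of such a tuple commute.

Write $S^c=I^c/\partial I^c$. The group $[S^c,\Omega B]$ is the semidirect product $\pi_{c+1}(B)\rtimes\pi_1(B)$. Let $\eta_1,\ldots,\eta_n$ be its elements given by the $n$ spheres, and let $\eta$ be their iterated commutator, with $\eta=\eta_1$ if $n=1$. Then $\eta$ lies in the normal subgroup $\pi_{c+1}(B)$. By Lemma \ref{beta lemma}, the class $\beta(g\circ\eta)\in[S^c\times T^n,K]$ is the iterated commutator of the maps sending $(t,v)$ to
\begin{equation*}
\kappa_1(t,v_1),\quad\kappa_2(v_2),\quad\ldots,\quad\kappa_n(v_n).
\end{equation*}
By the definition of the Samelson product, this is the class of $(t,v)\mapsto\kappa(t,v)$.

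Represent $\eta$ by a map $I^c\times I\to B$ which is equal to the wedge point outside a compact subset of $O\times(0,1)$. The space $B$ is a manifold away from the wedge point, and $g$ is constant near that point. By smooth approximation, we may therefore assume that $g\circ\eta$ is a smooth family of tuples. Define
\begin{equation*}
\alpha_s(m)=\big(t\mapsto g(\eta(t,s))(m)\big)\in\Omega^cK\qquad\mbox{for } s\in I,\ m\in\Z^n.
\end{equation*}
This is a based loop in $X_n(\Omega^cK)$. On $M$, it gives a loop of smooth actions supported in $N\times O$.

A frame for $\alpha$ with values in $\Omega^cK$ is also a frame for the $S^c$-family $g\circ\eta$. So $\beta(\alpha)$ and the class of $v\mapsto\kappa(-,v)$ have the same image under
\begin{equation*}
[T^n,\Omega^cK]\longrightarrow[T^n,\Map(S^c,K)]=[S^c\times T^n,K].
\end{equation*}
This map is injective, because $\psi\mapsto\psi\cdot\psi(*)^{-1}$ retracts $\Map(S^c,K)$ onto $\Omega^cK$. The lemma now follows from \eqref{f kappa}.
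\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
For each $j>c$ with $j\equiv2\bmod4$, let $\mu_j$ be the homomorphism given by Proposition \ref{mu proposition} for the map $\lambda_j$ of Proposition \ref{lambda proposition}. We obtain a natural homomorphism
\begin{equation*}
\Phi:\pi_1(X_n(G))\xrightarrow{\ \beta\ }[T^n,G_0]\longrightarrow[T^n,\Homeo(M)_0]\xrightarrow{\ (\mu_j)\ }W_n.
\end{equation*}
It induces natural maps
\begin{equation}\label{homology map}
H_k(X_n(G);\Q)\longrightarrow H_k(\pi_1(X_n(G));\Q)\longrightarrow H_k(W_n;\Q)=\Lambda^k(W_n),
\end{equation}
where the last two terms are homology groups of discrete groups.

Fix an open cube $O$. We claim that $W_n$ is spanned by the values of $\Phi$ on loops of actions supported in $N\times O$. Let $1\leqslant i\leqslant n$ with $i+c\equiv2\bmod4$, and apply Lemma \ref{loop lemma} with $i$ in place of $n$. By Propositions \ref{mu proposition} and \ref{lambda proposition}, the values of $\Phi$ on the resulting loops span the summand $H^i(T^i;\Q)\otimes\Q^{(i+c)/2}$ of $W_i$. Pulling back along the coordinate projections $\Z^n\to\Z^i$ does not change supports. By naturality, the values on the pulled-back loops span the summand $H^i(T^n;\Q)\otimes\Q^{(i+c)/2}$ of $W_n$. This proves the claim.

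Now choose $k$ disjoint cubes, and loops $\alpha^1,\ldots,\alpha^k$ supported over them. Diffeomorphisms with disjoint supports commute, so
\begin{equation*}
T^k\longrightarrow X_n(G),\qquad(s_1,\ldots,s_k)\longmapsto\big(m\mapsto\alpha^1_{s_1}(m)\cdots\alpha^k_{s_k}(m)\big)
\end{equation*}
is well defined. The map \eqref{homology map} sends the fundamental class of this torus to $\Phi(\alpha^1)\wedge\cdots\wedge\Phi(\alpha^k)$. By the claim, these elements span $\Lambda^k(W_n)$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{form corollary}
Suppose that $k,n\geqslant1$, that $n+d\equiv2\bmod4$, and that $n+d\geqslant2k+4$. There is a nonzero linear form on $H_k(X_n(G);\Q)$ which transforms by $\det^k$ under $\GL_n(\Z)$, and which vanishes on the image of $H_k(X_m(G);\Q)$ for every homomorphism $\Z^n\to\Z^m$ with $m<n$.
\end{corollary}

\begin{proof}
Since $(n+c)/2\geqslant k$, the space $H^n(T^m;\Q)\otimes\Q^k$ is a quotient of $W_m$, naturally in $m$. So $H_k(X_m(G);\Q)$ maps naturally onto $\Lambda^k(H^n(T^m;\Q)\otimes\Q^k)$. This space is zero for $m<n$, and is the character $\det^k$ for $m=n$.
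\end{proof}

Let $\cC$ be a category with objects $0,1,2,\ldots$ and no morphisms $m\to n$ for $m>n$, equipped with a contravariant functor $n\mapsto\Z^n$ to abelian groups. Examples are the skeletons of $\mathrm{FI}$, $\mathrm{VI}(\Z)$ and $\mathrm{VIC}(\Z)$. Then $n\mapsto H_k(X_n(G);\Q)$ is a $\cC$-module.

\begin{corollary}\label{stability corollary}
Let $k\geqslant1$, and write $\mathsf H_n=H_k(X_n(G);\Q)$.

(i) The sequence $\{\mathsf H_n\}$ is not representation stable, either for the groups $S_n$ or for the groups $\GL_n(\Z)$.

(ii) For every category $\cC$ as above, the $\cC$-module $\mathsf H$ is not generated in finite degrees, and is not centrally stable.

(iii) If $k$ is even, the map $(\mathsf H_{n-1})_{S_{n-1}}\to(\mathsf H_n)_{S_n}$ of coinvariants fails to be surjective for infinitely many $n$. The same holds for the $\GL_n(\Z)$-coinvariants.

(iv) There is a constant $C>0$ such that $\dim\mathsf H_n\geqslant C\cdot2^{kn}$ for all large $n$.
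\end{corollary}

\begin{proof}
Representation stability requires the orbit of the image of $\mathsf H_{n-1}$ to span $\mathsf H_n$ for all large $n$. So (i) and the first assertion of (ii) follow from Corollary \ref{form corollary}. By Gan and Li \cite[Theorem 3.2]{GL}, a $\cC$-module is centrally stable exactly when it is presented in finite degrees, and this gives the second assertion of (ii). For even $k$, the linear forms of Corollary \ref{form corollary} are invariant, which gives (iii). Finally, $\dim W_n\geqslant(1+o(1))\,2^{n-2}$, so (iv) follows from Theorem \ref{main theorem}.
\end{proof}

\begin{remark}
Both corollaries remain true if $X_n(G)$ is replaced by the connected component of the trivial homomorphism, or by all of $\Hom(\Z^n,G)$. To see this, extend the linear form of Corollary \ref{form corollary} by zero on the other path components. Any homomorphism $\Z^n\to\Z^m$ factors through a split surjection onto its image, and pullback along a split surjection is injective on path components. So the extended form still vanishes on classes coming from smaller rank.
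\end{remark}

\subsection{Examples}
The proof of Theorem \ref{main theorem} uses only two properties of $G$: it maps continuously to $\Homeo(M)$, and it contains the smooth families of fiberwise diffeomorphisms constructed in Lemma \ref{loop lemma}. The theorem and its corollaries therefore hold for the following groups as well.

(i) The group of diffeomorphisms of the simply connected manifold $N\times D^c$ which fix the boundary pointwise. It maps to $\Homeo(M)$ by extension by the identity.

(ii) The group of volume-preserving diffeomorphisms of $M$, for the product of a $\varphi$-invariant volume form on $N$ and the standard form on $\R^c$. By Moser's theorem \cite{Moser}, the families $\kappa_i$ in Lemma \ref{loop lemma} can be chosen to preserve the volume form of $N$.

\begin{remark}
We do not claim that stability fails for every manifold. In particular, our construction says nothing about manifolds of dimension at most $4$.
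\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A. Adem and F. R. Cohen, \emph{Commuting elements and spaces of homomorphisms}, Math. Ann. 338 (2007); arXiv:math/0603197.

\bibitem{AP} S. Anjos and M. Pinsonnault, \emph{The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of the projective plane}, Math. Z. 275 (2013); arXiv:1201.5077.

\bibitem{Baird} T. J. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. 7 (2007).

\bibitem{Berglund} A. Berglund, \emph{Koszul spaces}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{BM} A. Berglund and I. Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. 224 (2020); arXiv:1401.4096.

\bibitem{Borel} A. Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. 72 (1960).

\bibitem{CEF} T. Church, J. S. Ellenberg, and B. Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015).

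\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb, and R. Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. 18 (2014).

\bibitem{CF} T. Church and B. Farb, \emph{Representation theory and homological stability}, Adv. Math. 245 (2013).

\bibitem{Fox} R. H. Fox, \emph{Homotopy groups and torus homotopy groups}, Ann. of Math. 49 (1948).

\bibitem{GL} W. L. Gan and L. Li, \emph{On central stability}, Bull. Lond. Math. Soc. 49 (2017).

\bibitem{KTT} D. Kishimoto, M. Takeda, and M. Tsutaya, \emph{The space of commuting elements in a Lie group and maps between classifying spaces}, arXiv:2302.01017.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem{Morita} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993).

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

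\bibitem{Putman} A. Putman, \emph{Stability in the homology of congruence subgroups}, Invent. Math. 202 (2015).

\bibitem{Problems} D. Ramras and A. Putman, question in \emph{Stability in Topology, Arithmetic, and Representation Theory: Problem Session} (2020), \url{https://ppatzt.sites.ku.dk/files/2020/07/stability2020-problemsession.pdf}.

\bibitem{RS} D. A. Ramras and M. Stafa, \emph{Homological stability for spaces of commuting elements in Lie groups}, Int. Math. Res. Not. (2021); arXiv:1805.01368.

\bibitem{Wall} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. 39 (1964).

\bibitem{Watanabe} T. Watanabe, \emph{Some exotic nontrivial elements of the rational homotopy groups of $\mathrm{Diff}(S^4)$}, arXiv:1812.02448.

\bibitem{Whitehead} G. W. Whitehead, \emph{Elements of Homotopy Theory}, Graduate Texts in Mathematics 61, Springer, 1978.

\end{thebibliography}

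\end{document}
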